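# Stable hypersurfaces in cones with homogeneous densities: beyond convexity and the curvature-dimension condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañete and Rosales proved that compact stable hypersurfaces in a convex cone of $\mathbb R^{n+1}$ with a $k$-homogeneous density are caps centered at the vertex, provided that $\mathrm{Ric}_f^k\ge0$ and that $k<-n$ or $k>0$. For $k<-n$ we remove both convexity and the curvature condition. For $k>0$ we replace the curvature condition by a weaker one, whose constant is optimal when its dimension parameter is at least four. For every $n\ge2$ and $-n<k<0$ we show that the statement is false. We also answer their question about the density $|x|^k$, $k>0$.

## 1. Introduction

### Setting

Let $(D,\gamma)$ be a compact connected Riemannian $n$-manifold, $n\geq1$, possibly with smooth boundary. On the punctured cone $M=(0,\infty)\times D$ with metric $dr^2+r^2\gamma$, consider the density
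$$f=e^\psi=r^ke^{\mu},\qquad \mu\in C^\infty(D),\qquad\text{and put } N=n+k .$$
Euclidean solid cones correspond to $D\subseteq\mathbb S^n$.

A *hypersurface* $\Sigma$ will mean a smooth, two-sided, properly immersed hypersurface of $M$ with $\partial\Sigma\subset\partial M$, bounded $r$, and finite weighted area $\mathcal A>0$. This includes all compact two-sided hypersurfaces of $M$ with boundary in $\partial M$. For $k>0$ it also includes compact hypersurfaces through the vertex, once the vertex is deleted. No regularity at the vertex is assumed.

Integrals, $\operatorname{div}$ and $\Delta$ on $\Sigma$ are always weighted by $f$. Let $\nu$ be the unit normal and set
$$A=\bar\nabla\nu,\qquad H=\operatorname{tr}A+\partial_\nu\psi,\qquad V=|A|^2+(\mathrm{Ric}_M-\bar\nabla^2\psi)(\nu,\nu),\qquad L=\Delta+V.$$
We call $\Sigma$ *stationary* if $H$ is constant and $\Sigma$ meets $\partial M$ orthogonally along $\partial\Sigma$. It is *stable* if, in addition,
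$$Q(u,u):=\int_\Sigma\big(|\nabla u|^2-Vu^2\big)-\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)u^2\ge0$$
for every compactly supported $u$ with $\int_\Sigma u=0$. Here $\mathrm{II}$ is the second fundamental form of $\partial M$, which is nonnegative if $\partial D$ is convex. The form $Q$ is the second variation of area minus $H$ times volume [4, 5].

We call $\Sigma$ a *cap* if $r$ is constant on it. It then covers a slice $\{r\}\times D$.

### Previous results

Extending [3, 13, 14], Cañete and Rosales proved the following.

**Theorem [4, Theorems 5.6 and 5.11].** *Let $M$ be a convex Euclidean cone with*
$$\mathrm{Ric}_f^k:=-\bar\nabla^2\psi-\tfrac1k\,d\psi\otimes d\psi\ge0.$$
*Suppose that $k>0$, or that $k<-n$ and $k\ne-n-1$. Then every compact stable hypersurface in $M$ is a cap. If $k>0$ and $N>2$, this also holds for smooth embedded hypersurfaces that are allowed to contain the vertex.*

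To my knowledge this is still the best classification of stable hypersurfaces for general homogeneous densities. The closest other results are these.

- Rosales [15] proved an unweighted anisotropic version.
- For *global minimizers*, see Cabré, Ros-Oton and Serra [6] when $k>0$ and $\mathrm{Ric}^k_f\ge0$. Milman and Rotem [12] need no curvature condition for the isoperimetric inequality when $k<-n-1$.
- Fan, Li and Zhang [10] treat the case where $D$ is a round sphere, $n\ge2$, $\mu=0$, $k>0$ and $\mathrm{Ric}_D\ge N(1-1/n)$. They show that caps are the only isoperimetric minimizers and the only stationary radial graphs. The threshold is that of Dolbeault, Esteban and Loss [9].
- For $f=|x|^k$ on $\mathbb R^{n+1}$, $k>0$, spheres through the origin are isoperimetric [2, 8]. The question whether they are the only compact *stable* hypersurfaces is raised in [4, Remark 5.17]. Bai and Xia [1] recently classified closed stable hypersurfaces for the different density $e^{|x|^2/4}$.

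### New results

**Theorem A.** *Let $D$ and $\mu$ be arbitrary.*

1. *If $k<-n$, every stable hypersurface is a cap.*
2. *If $k=-n$, a compact connected stationary hypersurface is a cap provided that its oriented volume $\int_\Sigma\langle r\partial_r,\nu\rangle$ is nonzero, or that $Q\ge0$ on all functions.*

For real $m>n$ put
$$\mathrm{Ric}^m=\mathrm{Ric}_D-\nabla_D^2\mu-\frac{d\mu\otimes d\mu}{m-n}.$$
We allow $m=n$ when $\mu$ is constant, omitting all terms with denominator $m-n$.

**Theorem B.** *Let $k>0$, $N>2$ and $n\le m\le N$. There is $\sigma=\sigma(m,N)\in(0,1]$, with $\sigma=1$ whenever $m\ge4$, such that the following holds. If $\partial D$ is convex or empty and*
$$\mathrm{Ric}^m\ \ge\ N-1-\sigma\Big(\frac Nm-1\Big),\tag{1}$$
*then every stable hypersurface is a cap. For $m=N$ and compact hypersurfaces, the assumption $N>2$ is unnecessary.*

*For $4\le m<N$ the resulting bound $\mathrm{Ric}^m\ge N(1-1/m)$ is optimal. Indeed, whenever $1<m<N$ and $\rho<N(1-1/m)$, some convex planar sector with a density of degree $N-1$ and $\mathrm{Ric}^m\ge\rho$ contains a compact embedded stable curve that is not a cap.*

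For Euclidean cones, the case $m=N$ of (1) is exactly $\mathrm{Ric}^k_f\ge0$ [4, Corollary 3.7]. Thus Theorems A and B contain the Cañete–Rosales theorem.

Theorem B covers new Euclidean densities for every $n\ge2$ and $k>0$. For example, take $n<m<N$, $0<a<\sigma(N/m-1)$, and $f=|x|^ax_{n+1}^{k-a}$. On the $x_{n+1}$-axis, $\mathrm{Ric}^m=\mathrm{Ric}^N=N-1-a$. So on a narrow circular cone about this axis, (1) holds while $\mathrm{Ric}_f^k\ge0$ fails.

**Theorem C.** *For every $n\ge2$ and $-n<k<0$, there is a smooth convex cone in $\mathbb R^{n+1}$ with a smooth positive $k$-homogeneous density satisfying $\mathrm{Ric}_f^k\ge0$ that contains a compact embedded stable radial graph which is not a cap.*

**Theorem D.** *In $\mathbb R^{n+1}\setminus\{0\}$ with density $|x|^k$, $k>0$, the stable hypersurfaces are exactly the round spheres through the origin, with the origin deleted.*

Three cases are not decided here: whether $\sigma=1$ works for $m<4$; the range $n=1$, $-1<k<0$; and, for $k=-n$, stable hypersurfaces not covered by Theorem A(2).

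## 2. Basic identities and proof of Theorem A

Let $\Sigma$ be stationary, with outer conormal $\eta$. Put $X=r\partial_r$ and $g=\langle X,\nu\rangle$. Since $\bar\nabla X=\mathrm{Id}$ and $X\psi=k$,
$$\nabla g=A(r\nabla r),\qquad \Delta\frac{r^2}2=N-Hg,\qquad \partial_\eta r=0.\tag{2}$$

A variation with normal speed $u$ changes $H$ at rate $-Lu$. The flow of $X$ multiplies $H$ by $e^{-t}$. Hence $Lg=H$.

Along $\partial\Sigma$, differentiate $\langle\nu,\eta\rangle=0$ in the direction $X-g\nu$, and use $\mathrm{II}(X,\cdot)=0$. This gives $\partial_\eta g=\mathrm{II}(\nu,\nu)g$. As in [4], it follows that for compactly supported Lipschitz $u$,
$$Q(g,u)=-H\int u.\tag{3}$$

Let $\chi=\chi_\varepsilon(r)\in[0,1]$ be a smooth cutoff that vanishes for $r\le\varepsilon$, equals $1$ for $r\ge2\varepsilon$, and satisfies $r|\nabla\chi|\le C$. It has compact support in $\Sigma$. Since $\mathcal A<\infty$,
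$$\int\big(r|\nabla\chi|+r^2|\nabla\chi|^2\big)\to0\qquad(\varepsilon\to0).\tag{4}$$

**Lemma 1.** *Let $\Sigma$ be stationary.*

(a) *$H\int g=N\mathcal A$.*

(b) *If $N<0$, then $\Sigma$ is compact. If $N>2$, then $\int r^{-2}<\infty$.*

(c) *If $\Sigma$ is stable and $N\ne0$, then every compactly supported Lipschitz function $u$ satisfies*
$$Q(u,u)+\frac{H^2}{N\mathcal A}\Big(\int u\Big)^2\ge0.\tag{5}$$

(d) *If $\Sigma$ is stable and $N>0$, then $\Sigma$ is connected.*

*Proof.* Let $\phi$ be Lipschitz on $[0,\infty)$. Integrating $\operatorname{div}(\chi\phi(r)\,r\nabla r)$ and using (2) and (4) gives
$$\int\big[\phi(r)(N-Hg)+r\phi'(r)|\nabla r|^2\big]=0.$$
The choice $\phi=1$ proves (a).

If $N<0$, take $\phi=(\rho-r)_+$ with $\rho>0$ and $|H|\rho<|N|$. The integrand is negative where $r<\rho$ and zero elsewhere. So $r\ge\rho$, and $\Sigma$ is compact.

If $N>2$, take $\phi=\max(r,\rho)^{-2}$. Then
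$$(N-2)\int\phi\le|H|\int\sqrt\phi\le|H|\Big(\mathcal A\int\phi\Big)^{1/2}.$$
Letting $\rho\to0$ completes (b).

By (3), (4) and (a),
$$Q(\chi g,\chi g)=Q(g,\chi^2g)+\int g^2|\nabla\chi|^2\to-N\mathcal A.$$
For (c), apply stability to $u-c_\varepsilon\chi g$, where $c_\varepsilon=\int u/\int\chi g$ tends to $c=H\int u/(N\mathcal A)$. In the limit,
$$Q(u,u)+2cH\int u-c^2N\mathcal A\ge0,$$
which is (5).

For (d), let $u=\chi g$ on a component of area $\mathcal A'$, and $u=0$ elsewhere. Then (5) gives $-N\mathcal A'+N\mathcal A'^2/\mathcal A\ge0$ in the limit. So $\mathcal A'=\mathcal A$. ∎

**Proof of Theorem A.** Let $N<0$. By Lemma 1, $\Sigma$ is compact, $H\ne0$, and $Q\ge0$ on all Lipschitz functions. Orient $\Sigma$ so that $H<0$. For $u=\min(g,0)$,
$$0\le Q(u,u)=Q(g,u)=|H|\int u.$$
Thus $g\ge0$.

At a maximum or minimum point of $r$ we have $\nabla r=0$. This is also true on $\partial\Sigma$, because $\partial_\eta r=0$. At such a point $g=r$, and the Hessian of $r^2$ has the usual sign. So (2) gives
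$$N+|H|\max r\le0\le N+|H|\min r.$$
Hence $r$ is constant.

Now let $N=0$, so that $H\int g=0$. If $\int g\ne0$, then $H=0$. If $Q\ge0$, then $Q(g,g)=0$ forces $0=Q(g,1)=-H\mathcal A$, so again $H=0$. In both cases $\Delta r^2=0$ and $\partial_\eta r=0$, so $r$ is constant. ∎

## 3. Rigidity in Theorem B

Under (1), the integrand in the argument of [4] no longer has a sign. We correct it by a divergence. Gradient-dependent multipliers are also used in [10], together with Bochner's formula, for radial graphs.

### The stability integrand

By Lemma 1, $\Sigma$ is connected and $H\ne0$. After a dilation and a choice of normal, $H=N$. Set
$$q=\frac Nm,\qquad\tau=\langle\partial_r,\nu\rangle,\qquad z=|\nabla r|^2=1-\tau^2,\qquad v=r-\tau,\qquad B=rA-\tau I.$$
Write $\nu=\tau\partial_r+e/r$ with $e\in TD$ and $|e|_\gamma^2=z$. Put $y=d\mu(e)$. Then $r\partial_\nu\psi=k\tau+y$, so the equation $H=N$ reads
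$$\operatorname{tr}B+y=Nv.$$
The warped product formulas give
$$r^2(\mathrm{Ric}_M-\bar\nabla^2\psi)(\nu,\nu)=(\mathrm{Ric}_D-\nabla_D^2\mu)(e,e)-(N-1)z+k\tau^2+2\tau y.$$
Adding $r^2|A|^2=|B|^2+2\tau\operatorname{tr}B+n\tau^2$, we obtain
$$r^2(V-N)=|B|^2-Nv^2+(\mathrm{Ric}_D-\nabla_D^2\mu)(e,e)-(N-1)z.$$
Define
$$T=|B-qvI|^2+\frac{(y-(m-n)qv)^2}{m-n}=|B|^2+\frac{y^2}{m-n}-Nqv^2.$$
Hypothesis (1) then yields
$$r^2(V-N)\ge T+(q-1)(Nv^2-\sigma z).\tag{6}$$

If $N>2$, Lemma 1(b) gives $\int|\nabla\chi|^2\to0$. This is trivially true if $\Sigma$ is compact. Taking $u=\chi$ in (5) and using $\mathrm{II}\ge0$, we get
$$\limsup_{\varepsilon\to0}\int\chi^2(V-N)\le0.\tag{7}$$

**The case $m=N$.** Here $q=1$, so (6) and (7) force $T=0$. Thus $A=I$ and $\partial_\nu\psi=k$. The field $Z=X-\nu$ therefore has constant length and satisfies $Z\psi=0$. At a maximum point of $r$, $Z$ is radial. Since $\partial_r\psi\ne0$, it vanishes there. Hence $Z\equiv0$ and $r\equiv1$.

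### The divergence correction

From now on $q>1$. Define $a$ by $\langle(B-qvI)\nabla r,\nabla r\rangle=az$, with $a=0$ where $z=0$. Then $a^2\le T$.

For a polynomial $\Psi(v,\tau)$, put $\mathcal D\Psi=r^2\operatorname{div}(\Psi\,\nabla r/r)$. By (2) we have $r\nabla\tau=B\nabla r$, and
$$\mathcal D\Psi=\big((N-2)z-Nv\tau\big)\Psi+z\big[(v+\tau)\Psi_v+(qv+a)(\Psi_\tau-\Psi_v)\big].\tag{8}$$
Since $\Psi$ is bounded, $\partial_\eta r=0$ and $\int r^{-2}<\infty$, integration by parts gives $\int\chi^2r^{-2}\mathcal D\Psi\to0$.

By (6) and (7), it therefore suffices to find $\Psi$ such that
$$F:=a^2+(q-1)\big(Nv^2-\sigma z+\mathcal D\Psi\big)$$
is nonnegative, and positive where $z>0$. This will force $\nabla r\equiv0$.

From (8), with $z=1-\tau^2$,
$$
\begin{aligned}
Nv^2-z+\mathcal D(v\tau)&=z\big[(N+q)v^2+(N-1-q)v\tau-z+a(v-\tau)\big],\\
\mathcal Dz&=z\big[(N-2)z-(N+2q)v\tau-2a\tau\big],\\
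\mathcal D(z^2)&=z^2\big[(N-2)z-(N+4q)v\tau-4a\tau\big],\\
\mathcal D(v\tau z)&=z\big[(N-1-q)v\tau z-(N+2q)v^2\tau^2+z\tau^2+qv^2z\\
&\qquad\quad+a\big(z(v-\tau)-2v\tau^2\big)\big].
\end{aligned}\tag{9}
$$

**The case $m\ge4$, with $\sigma=1$.** Here $N\ge4q$. Choose
$$\Psi=v\tau+\alpha z+\tfrac23v\tau z+\beta z^2,\qquad\alpha=\frac{N-1-q}{N+2q},\qquad\beta=\frac23\cdot\frac{N-1-q}{N+4q}.$$
Then $\frac13\le\alpha<1$ and $\frac16\le\beta\le\frac23\alpha$. The terms in $v\tau$ and $v\tau z$ in (9) cancel, leaving
$$F=a^2+(q-1)z\big[c_1v^2+c_2z+a(b_1v-b_2\tau)\big],$$
where
$$
\begin{aligned}
c_1&=N+q-\tfrac23(N+2q)\tau^2+\tfrac23qz\ \ge\ \tfrac13(N-q)\ \ge\ q,\\
c_2&=(N-2)(\alpha+\beta z)+\tfrac23\tau^2-1\ \ge\ (N-4)\alpha\ \ge\ 4(q-1)\alpha,\\
b_1&=2z-\tfrac13,\\
b_2&=1+2\alpha+(\tfrac23+4\beta)z\ \le\ (1+2\alpha)(1+\tfrac43z).
\end{aligned}
$$
For $c_2$ we used $2\alpha+2\beta z+\frac23\tau^2\ge\frac23+\frac13z+\frac23\tau^2\ge1$.

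Since $(1+2\alpha)^2\le9\alpha$ for $\frac14\le\alpha\le1$,
$$
\begin{aligned}
(q-1)\Big(\frac{zb_1^2}{c_1}+\frac{\tau^2b_2^2}{c_2}\Big)&\le z\big(2z-\tfrac13\big)^2+(1-z)\big(\tfrac32+2z\big)^2\\
&=\tfrac94+\tfrac{139}{36}z-\tfrac{10}3z^2\ \le\ \tfrac94+4z-3z^2\ \le\ \tfrac{43}{12}.
\end{aligned}
$$
By Cauchy–Schwarz,
$$(q-1)z(b_1v-b_2\tau)^2\le\tfrac{43}{12}(c_1v^2+c_2z).$$
Completing the square in $a$ now gives
$$F\ge\tfrac5{48}(q-1)\,z\,(c_1v^2+c_2z),$$
as required.

**The remaining cases.** Take $\Psi=\sigma\big(v\tau+\frac2{N-2}z\big)$. The first two lines of (9) and Young's inequality give, with $C=C(m,N)$,
$$
\begin{aligned}
Nv^2-\sigma z+\mathcal D\Psi&\ge(1-\sigma)Nv^2+\sigma z^2-C\sigma\big(z|v|+z|a|+|av|\big)\\
&\ge(1-\sigma)Nv^2+\tfrac\sigma2z^2-(C^2+C)\sigma(v^2+a^2).
\end{aligned}
$$
So $F\ge\frac12(q-1)\sigma z^2$ when $\sigma=\sigma(m,N)>0$ is small. This proves the rigidity statement. ∎

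## 4. Stable hypersurfaces that are not caps

Write $\lambda_1(D,\mu)$ for the first positive Neumann eigenvalue of $D$ with weight $e^\mu$. The role of this eigenvalue in symmetry breaking is known for unweighted nonconvex cones [11]. Here we use it in convex ones.

### Bifurcation

**Lemma 2.** *Let $N>0$. Suppose that $\lambda_1(D,\mu)=N$ is simple, with an eigenfunction $\varphi$ such that $\int_D\varphi^3e^\mu\ne0$. Then there are arbitrarily small $s$ for which the density $r^ke^{\mu+s\varphi}$ admits a stable radial graph that is not a cap.*

*Proof.* For a graph $r=e^u$, area minus $N$ times volume equals
$$E_s(u)=\int_D\Big(e^{Nu}\sqrt{1+|\nabla u|^2}-\frac N{N+1}e^{(N+1)u}\Big)e^{\mu+s\varphi}.$$
The function $u=0$ is critical for all $s$, and
$$E_s''(0)[w,w]=\int_D(|\nabla w|^2-Nw^2)e^{\mu+s\varphi}.$$
Normalize $\int\varphi^2e^\mu=1$ and put $I=\int\varphi^3e^\mu$. Since $\int\varphi|\nabla\varphi|^2e^\mu=NI/2$,
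$$b:=\partial_s|_{s=0}E_s''(0)[\varphi,\varphi]=-\tfrac N2I\ne0,\qquad c:=E_0'''(0)[\varphi,\varphi,\varphi]=-\tfrac{N(N+2)}2I\ne0.$$

Consider the Euler–Lagrange operator on $C^{2,1/2}$ functions with zero normal derivative. Its linearization at $u=0$, $s=0$ has kernel $\mathbb R\varphi$ and range $\varphi^\perp$. The inequality $b\ne0$ is the transversality condition of the Crandall–Rabinowitz theorem [7]. That theorem gives a smooth branch of critical points
$$u_t=t\varphi+O(t^2),\qquad s=s(t),\qquad s(0)=0.$$
Each $u_t$ is smooth by elliptic regularity. Pairing the equation with $\varphi$ at order $t^2$ gives $c/2+bs'(0)=0$.

At $t=0$, the Hessian $E''_{s(t)}(u_t)$ has one negative eigenvalue, a simple zero eigenvalue, and otherwise positive spectrum. The zero eigenvalue has $t$-derivative $c+bs'(0)=c/2$. So for small $t$ with $tc>0$, the Hessian has index one.

On the graph of $u_t$ the Hessian equals $w\mapsto Q(gw,gw)$, with $g>0$. Hence $Q$ has index one. By (3), $Q(g,g)<0$ and every mean-zero function is $Q$-orthogonal to $g$. Therefore $Q\ge0$ on mean-zero functions. ∎

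For a continuous positive weight $p$ on a compact interval $J$, let $\lambda_1(p)$ be the first positive Neumann eigenvalue. By Sturm–Liouville theory it is simple, and it is the only eigenvalue whose eigenfunctions have exactly one zero. Its eigenfunction $u$ can be chosen with $u'>0$ inside $J$. We call $\int_Ju^3p$ the *cubic moment* of $p$.

**Lemma 3.** *Suppose that $p$ is smooth inside $J$ and $\lambda_1(p)=N$. Then there are $\zeta\in C^\infty(J)$, arbitrarily small in $C^2$, such that $\lambda_1(pe^\zeta)=N$ and $pe^\zeta$ has nonzero cubic moment.*

*Proof.* We may assume that the cubic moment of $p$ is zero. Let $\theta(x)$ be the inverse of $u$, and put $P(x)=(pu')(\theta(x))$. Then $P$ vanishes at the endpoints, and the eigenvalue equation gives
$$p\circ\theta=P\theta',\qquad P(x)=P(0)\exp\Big(-N\int_0^xt\,\theta'(t)^2dt\Big),\qquad\int_Ju^3p=\frac2N\int xP\,dx.$$

Choose a nonzero smooth bump function $\omega$, supported near $0$, with $x\omega'(x)\le0$. For small $\delta>0$, replace $\theta$ by $\theta_\delta=\theta+\delta\omega$. Define $P_\delta$ and $p_\delta$ by the first two formulas, keeping $P(0)$ fixed.

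The ratio $p_\delta/p$ is constant near each endpoint and tends smoothly to $1$ as $\delta\to0$. The increasing function $\theta_\delta^{-1}$ is a Neumann eigenfunction for $p_\delta$ with eigenvalue $N$. So $\lambda_1(p_\delta)=N$.

Finally, $P_\delta\ge P$ for $x>0$ and $P_\delta\le P$ for $x<0$, with strict inequality somewhere. So the new cubic moment is positive. ∎

**Proof of optimality in Theorem B.** Let $\lambda(l)$ be the value of $\lambda_1(\cos^{m-1}\theta)$ on $[-l,l]$. Testing with $\sin\theta$ gives $\limsup_{l\uparrow\pi/2}\lambda(l)\le m$. So for $l$ near $\pi/2$, the number $\kappa=N/\lambda(l)$ satisfies $\kappa>1$ and $(m-1)\kappa>\rho$.

The arc $|\theta|\le l/\sqrt\kappa$ has length less than $\pi$. On it, the weight $e^\mu=\cos^{m-1}(\sqrt\kappa\,\theta)$ has $\lambda_1=N$ and $\mathrm{Ric}^m=(m-1)\kappa$. Apply Lemma 3 and then Lemma 2. The perturbations are small in $C^2$, so they preserve $\mathrm{Ric}^m>\rho$. ∎

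### An unstable one-dimensional model

**Lemma 4.** *Let $n\ge2$ and $-n<k<0$. There are a compact interval $J$ of length less than $\pi$ and translates $\ell,h_0$ of the sine function, both positive on $J$, such that $\lambda_1(\ell^{n-1}h_0^k)<N$.*

*Proof.* With $p=\ell^{n-1}h_0^k$, it suffices to find $u$ such that
$$\mathcal E(u):=\int_J(u'^2-Nu^2)p+N\frac{(\int_Jup)^2}{\int_Jp}<0.$$
Since $N>0$,
$$\int_0^\pi(\sin^2\theta-N\cos^2\theta)\sin^{N-1}\theta\,d\theta=0.\tag{10}$$

*Case 1: $k\le-1$.* Take $p=\sin^{n-1}(\theta+\delta)\sin^k\theta$ and $u=(1-\cos\theta-t)_+$. For $t=0$, (10) gives
$$\int_0^\pi(u'^2-Nu^2)\sin^{N-1}\theta=-N\int_0^\pi\sin^{N-1}\theta<0.$$
Fix $t>0$ so small that the left side is still negative.

Now $u$ vanishes near $0$, and $p\le\sin^{N-1}\theta$ on $[\pi/2,\pi-\delta]$. By dominated convergence, we can fix a small $\delta>0$ with $\int_0^{\pi-\delta}(u'^2-Nu^2)p<0$.

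Let $J=[\varepsilon,\pi-\delta-\varepsilon]$. As $\varepsilon\to0$, $\int_Jp\to\infty$ while $\int_Jup$ stays bounded. So $\mathcal E(u)<0$ for small $\varepsilon$.

*Case 2: $n=2$ and $-1<k<0$.* Here $1<N<2$. Take $u=\cos\theta$ and
$$p=\sin(\theta+\delta)\sin^k\theta=\cos\delta\,\sin^{N-1}\theta+\sin\delta\,\cos\theta\sin^k\theta.$$
By (10) and symmetry, $\int_0^\pi(u'^2-Nu^2)p=0$.

On $(\pi-\delta,\pi)$ both factors of the integrand are negative, and this interval contributes at least $c\delta^N$ with $c>0$. Also $\int_0^{\pi-\delta}up=O(\delta)$. So on $(0,\pi-\delta)$,
$$\mathcal E(u)\le-c\delta^N+O(\delta^2)<0$$
for small $\delta$. Shrink this interval slightly to obtain $J$.

*Case 3: $n\ge3$ and $-1<k<0$.* Here $N>2$. Fix $\alpha\in(2/N,1)$, and take $J=[\delta^\alpha,\pi-\delta^\alpha]$, $u=\cos\theta$ and
$$p=\sin^{n-1}(\theta-k\delta)\,\sin^k(\theta+(n-1)\delta).$$
Expanding $\log p$ gives, uniformly on $J$ as $\delta\to0$,
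$$p=\sin^{N-1}\theta\,\Big(1+(c+o(1))\frac{\delta^2}{\sin^2\theta}\Big),\qquad c=-\tfrac12k(n-1)(N-1)>0.$$
The integral in (10), restricted to $J$, is $O(\delta^{\alpha N})=o(\delta^2)$. Also $\int_Jup=O(\delta^2)$, and $\int_0^\pi\cos^2\theta\sin^{N-3}\theta=\frac1{N-2}\int_0^\pi\sin^{N-1}\theta$. Hence
$$\mathcal E(u)=-\frac{2c\,\delta^2}{N-2}\int_0^\pi\sin^{N-1}\theta\,d\theta+o(\delta^2)<0$$
for small $\delta$. ∎

### Proof of Theorem C

We realize $\ell^{n-1}$ as the cross-sectional volume of a thin convex cone.

*Step 1: the cone.* Take $J,\ell,h_0$ from Lemma 4. We have $\lambda_1(\ell^{n-1})\ge n>N$. Indeed, the derivative of a Neumann eigenfunction is a Dirichlet eigenfunction of $w\mapsto-(w'+(n-1)w\ell'/\ell)'$, and this operator sends the positive function $\ell$ to $n\ell$.

Use coordinates $(y,w)\in\mathbb R^2\times\mathbb R^{n-1}$, with $\theta=\arg y$. The set $\{\theta\in J,\ |w|\le|y|\ell(\theta)\}$ is the convex cone over a frustum. Round the edges of the frustum, keeping convexity and rotational symmetry in $w$. This gives smooth convex cones
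$$M_\varepsilon=\{\theta\in J,\ |w|\le\varepsilon|y|\tilde\ell(\theta)\},\qquad\varepsilon>0.$$
Here $\tilde\ell$ is continuous and positive on $J$, smooth inside $J$, and as uniformly close to $\ell$ as we wish. We choose it so that
$$\lambda_1(\tilde\ell^{n-1}h_0^k)<N<\lambda_1(\tilde\ell^{n-1}).$$
Put $D_\varepsilon=M_\varepsilon\cap\mathbb S^n$.

*Step 2: the density.* By continuity, there is $t\in(0,1)$ such that $h=(1-t)h_0+t$ satisfies $\lambda_1(\tilde\ell^{n-1}h^k)=N$. Note that $h''+h=t>0$. By Lemma 3 we can perturb $h$ so that $h''+h>0$ still holds, and $p=\tilde\ell^{n-1}h^k$ has $\lambda_1(p)=N$ and nonzero cubic moment.

Let $u$ be the corresponding eigenfunction, with $\int u^2p=1$. Let $\xi\ge0$ be a nonzero smooth bump function supported close to the zero of $u$. Then
$$\frac d{ds}\Big|_{s=0}\lambda_1(pe^{s\xi})=\int_J\xi(u'^2-Nu^2)p>0.\tag{11}$$
On $M_\varepsilon$ define
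$$f_s=\big(|y|^2h(\theta)^2e^{2s\xi(\theta)/k}+|w|^2\big)^{k/2}.$$
Along the arc $D_\varepsilon\cap\{w=0\}$, the Euclidean Hessian of $f_0^{1/k}$ is positive definite on $T\mathbb S^n$. The same therefore holds for $f_s^{1/k}$ throughout $D_\varepsilon$ when $\varepsilon$ and $s$ are small.

The radial direction lies in the kernel of this Hessian, and $\mathrm{Ric}_f^k=-kf^{-1/k}\bar\nabla^2f^{1/k}$. So $\mathrm{Ric}^k_{f_s}\ge0$, and this persists under $C^2$-small changes of the weight on $D_\varepsilon$.

*Step 3: the spectrum.* Parametrize $D_\varepsilon$ by the fixed smooth domain $K=\{(\theta,w):\theta\in J,\ |w|\le\tilde\ell(\theta)\}$, using
$$(\theta,w)\mapsto\frac{(\cos\theta,\sin\theta,\varepsilon w)}{\sqrt{1+\varepsilon^2|w|^2}}.$$
Up to a uniform factor $1+o(1)$, the Rayleigh quotient for the weight $f_s$ becomes
$$\frac{\int_K(\varphi_\theta^2+\varepsilon^{-2}|\nabla_w\varphi|^2)\,h^ke^{s\xi}}{\int_K\varphi^2\,h^ke^{s\xi}}.$$

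If $\varepsilon_j\to0$ and $s_j\to s$, each Neumann eigenvalue converges to the corresponding eigenvalue of $pe^{s\xi}$. The upper bound follows from min–max with functions of $\theta$. For the lower bound, normalized eigenfunctions are bounded in $H^1(K)$ and their $w$-derivatives tend to zero. By Rellich's theorem, orthonormal families subconverge in $L^2$ to orthonormal families of functions of $\theta$. Lower semicontinuity and min–max then give the bound.

By (11) and the intermediate value theorem, there are $\varepsilon_j\to0$ and $s_j\to0$ such that $\lambda_1(D_{\varepsilon_j},\log f_{s_j})=N$. This eigenvalue is simple for large $j$, because $\lambda_2(p)>N$.

After normalization, a choice of signs and passage to a subsequence, its eigenfunctions converge to $u$ in $L^2(K)$. They are uniformly bounded by Moser iteration, since the energies dominate a fixed multiple of $\int_K|\nabla\varphi|^2$. So they converge in $L^3(K)$, and their cubic moments are nonzero for large $j$.

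Fix such a $j$ and apply Lemma 2. By Step 2, the perturbed density still satisfies $\mathrm{Ric}_f^k\ge0$. ∎

## 5. Proof of Theorem D

Spheres through the origin are stable because they are isoperimetric [2, 8]. For the converse we adapt the method of Wang and Xia [16] for capillary hypersurfaces in a ball. It combines test functions from conformal vector fields with an auxiliary function $\Phi$.

Let $\Sigma$ be stable. By Lemma 1 it is connected and $H\ne0$. Set
$$\beta=n+\frac k2,\qquad w=\frac g{r^2},\qquad P=|A|^2+2kw^2,\qquad E=\beta P-H^2.$$
Then $H=\operatorname{tr}A+kw$ and $V=P-k/r^2$. Moreover,
$$E=\beta\Big(\Big|A-\frac H\beta I\Big|^2+\frac k2\Big(2w-\frac H\beta\Big)^2\Big)\ge0.\tag{12}$$

Let $x^\top=x-g\nu$. The Gauss and Codazzi equations, together with $\nabla\operatorname{tr}A=-k\nabla w$, give
$$\Delta x=\frac{kx}{r^2}-H\nu,\qquad\Delta\nu=-|A|^2\nu+\frac{2kw}{r^2}x^\top.$$
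Hence $Lx=Px-H\nu$ and $L\nu=k(2wx-\nu)/r^2$. Using (2) and $Lg=H$, we get
$$
\begin{aligned}
L(gx)&=Hx+kwx-Hg\nu+2Ax^\top,\\
L(r^2\nu)&=2kwx-k\nu+2(N-Hg)\nu+4Ax^\top.
\end{aligned}
$$

Define
$$U=\beta x-\frac H2(2gx-r^2\nu),\qquad\Phi=\frac H2r^2-\beta g.$$
The preceding formulas yield
$$LU=Ex,\qquad\langle U,x\rangle=r^2\Big(\beta-\frac H2g\Big),\qquad\Delta\Phi=Eg+\frac{k\Phi}{r^2}.\tag{13}$$
Therefore
$$\langle U,LU\rangle+\Phi\Delta\Phi=\beta E|x^\top|^2+\frac{k\Phi^2}{r^2}.\tag{14}$$

Each component of $U$ is a divergence:
$$2U_i=\operatorname{div}(2x_ix^\top-r^2\nabla x_i).$$
So $\int\chi U_i\to0$ by (4). Also $|U|+|\Phi|\le Cr$. Applying (5) to each $\chi U_i$ and summing gives
$$\int\chi^2\langle U,LU\rangle=\int|U|^2|\nabla\chi|^2-\sum_iQ(\chi U_i,\chi U_i)\le o(1).$$
Integration by parts gives
$$\int\chi^2\Phi\Delta\Phi=\int\Phi^2|\nabla\chi|^2-\int|\nabla(\chi\Phi)|^2\le o(1).$$
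By (12) and (14), it follows that $\Phi\equiv0$.

Thus $g=Hr^2/(2\beta)$ never vanishes, and (13) gives $E\equiv0$. By (12), $A=I/\rho$ with $\rho=\beta/H$. So $c=x-\rho\nu$ is constant, and
$$|c|^2=r^2-2\rho g+\rho^2=\rho^2.$$
Hence $\Sigma$ lies in a sphere through the origin. Being connected and properly immersed, it covers the punctured sphere. The punctured sphere is simply connected, so the covering is a diffeomorphism. ∎
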